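\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmmain}{Theorem \ref{asphericity}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Spheres of area zero and symplectic circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bowden's theorem that a symplectic circle bundle over a closed, oriented three-manifold either has irreducible, aspherical base or is the trivial bundle over $S^2\times S^1$. If the base were a nontrivial connected sum, then a blow-up of a finite cover of the total space would carry two cohomologous symplectic forms with different first Chern classes, which is impossible by work of Taubes. No vanishing or gluing theorem for the Seiberg-Witten invariants is used, and no estimate of $b_2^+$.
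\end{abstract}

\maketitle

\section{Introduction}
Taubes asked whether a closed 3-manifold $M$ has to fiber over the circle when $M\times S^1$ is symplectic, and the question makes equally good sense for a nontrivial circle bundle over $M$. Friedl and Vidussi answered it affirmatively in both cases (\cite{FV1}, \cite{FV2}). An oriented 3-manifold that fibers is $S^2\times S^1$ or irreducible and aspherical, so the first step towards such a result is to exclude connected sums. This is achieved by the following theorem of Bowden \cite{Bow1}, of which we give a simpler proof.

\begin{thmmain}
Suppose that the total space of a circle bundle $S^1\to E\to M$ over a closed, oriented 3-manifold is symplectic. Then either $M$ is irreducible and aspherical, or $M$ is diffeomorphic to $S^2\times S^1$ and the bundle is trivial.
\end{thmmain}

For the trivial bundle this is due to McCarthy \cite{Mc}, up to a summand without finite covers, which geometrisation has since ruled out. Adapting a covering trick of Kotschick (cf.\ \cite{Kot}, \cite{KMT}), he constructs a finite cover of the base with large enough first Betti number and a nonseparating sphere. He then computes $b_2^+$ of the total space, and plays the vanishing theorem of Fintushel and Stern for essential spheres (\cite{FS}, Lemma 5.1) against the nonvanishing theorem of Taubes \cite{Tau1}. Bowden's proof uses iterated covers, the Gysin sequence, both of Taubes' papers \cite{Tau1} and \cite{Tau2}, and a vanishing theorem for splittings along $S^2\times S^1$ that comes from monopole Floer homology \cite{KM}. He also explains how to extend McCarthy's argument to nontrivial bundles (\cite{Bow1}, Remark 1; see also \cite{Bow2}, Remark 1).

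We too use geometrisation to pass to a finite cover. But instead of showing that the Seiberg-Witten invariants of the cover vanish, we keep track of symplectic area. Two lifts of the same sphere have equal area, so their difference has area zero. After a small perturbation and a blow-up this gives a $(-1)$-sphere of area zero. The reflection in such a sphere fixes the class of the symplectic form and moves its first Chern class. This contradicts the fact that in dimension four the former class determines the latter, a direct consequence of \cite{Tau1} and \cite{Tau2} and the only input from gauge theory. Thus the vanishing theorem is replaced by one explicit diffeomorphism, and the Betti number estimates are no longer needed.

Tubing a sphere of square zero to an exceptional sphere is a device from the proof of the vanishing theorem in \cite{FS}, and reflections in $(-1)$-spheres have long been used to constrain canonical classes (cf.\ \cite{KMT}, \cite{Li}). What appears to be new is the choice of areas that makes the reflection preserve the symplectic class, together with the use of the difference of two lifts.

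\emph{Outline of paper}. In Section \ref{Areazero} we quote the result of Taubes and use it to study spheres of area zero. In Section \ref{Base} we construct the cover and prove Theorem \ref{asphericity}.

\section{Spheres of area zero}\label{Areazero}
Unless otherwise indicated, manifolds are smooth, closed, connected and oriented, and (co)homology has real coefficients. A symplectic 4-manifold $(X,\omega)$ is oriented by $\omega^2$. Embedded spheres are smooth and oriented but need not be symplectic, and the \emph{area} of a sphere $S$ is $\int_S\omega$. Two disjoint spheres in a 4-manifold can be joined by a tube along an arc, giving an embedded sphere that represents the sum of their classes.

We begin by recalling a standard diffeomorphism.

\begin{lem}\label{reflection}
If $\Sigma$ is an embedded sphere of square $-1$ in a 4-manifold $Y$, then $Y$ has a diffeomorphism $f$ such that
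\[ f^*a=a+2\,a(\Sigma)\,PD(\Sigma)\qquad\text{for all } a\in H^2(Y). \]
\end{lem}
\begin{proof}
A tubular neighbourhood of $\Sigma$ is the complement of a ball in $\overline{\mathbb{CP}}{}^2$. Hence $Y=Y'\#\overline{\mathbb{CP}}{}^2$ and $H^2(Y)=H^2(Y')\oplus\mathbb{R}\,PD(\Sigma)$. Complex conjugation on $\overline{\mathbb{CP}}{}^2$ preserves orientation, so it is isotopic to a diffeomorphism that is the identity near this ball. We extend the latter over $Y$ by the identity. The resulting map acts as $+1$ on the first summand of $H^2(Y)$ and as $-1$ on the second, which is the stated formula.
\end{proof}

The following form of Taubes' results is Corollary A in Salamon's survey \cite{Sal}.

\begin{thm}[Taubes]\label{Taubes}
Cohomologous symplectic forms on a closed 4-manifold have the same first Chern class.
\end{thm}

The deduction is brief. For $b_2^+\geq2$, the canonical $Spin^c$-structure $\xi_\omega$ of a symplectic form $\omega$ has nonzero Seiberg-Witten invariant \cite{Tau1}. Moreover, if $\xi_\omega\otimes L$ has nonzero invariant, then $c_1(L)\cdot[\omega]\geq0$, with equality only for trivial $L$ \cite{Tau2}. Given $\omega'$ cohomologous to $\omega$, write $\xi_{\omega'}=\xi_\omega\otimes L$. The inequality for $\omega$ gives $c_1(L)\cdot[\omega]\geq0$ and the one for $\omega'$ gives $c_1(L)\cdot[\omega]\leq0$, so $L$ is trivial. For $b_2^+=1$ one argues in the same way in the chamber determined by $[\omega]$, although this case will not actually arise (see Remark \ref{bplus}).

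\begin{prop}\label{zeroarea}
Let $S$ be an embedded sphere of square zero and area zero in a symplectic 4-manifold $(X,\omega)$. Then $[S]=0$ in $H_2(X)$.
\end{prop}
\begin{proof}
Assume that $[S]\neq0$, so that there is a closed 2-form $\eta$ with $\int_S\eta=1$. Fix a closed Darboux ball $B$ disjoint from $S$. After subtracting an exact form we may assume that $\eta$ vanishes on $B$. For all small $\epsilon>0$ the form $\omega-\epsilon\eta$ is symplectic, and on $B$ it equals $\omega$. Since $B$ does not depend on $\epsilon$, we may take $\epsilon$ so small that $(X,\omega-\epsilon\eta)$ can be blown up symplectically inside $B$ with an exceptional sphere $C$ of area $\epsilon$ (\cite{MS}, Section 7.1). Call the result $(Y,\Omega)$.

In $Y$ the sphere $S$ is disjoint from $C$ and has area $-\epsilon$. Tubing them together gives an embedded sphere $\Sigma$ with
\[ \Sigma\cdot\Sigma=-1\qquad\text{and}\qquad\int_\Sigma\Omega=0. \]
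Let $f$ be the diffeomorphism of Lemma \ref{reflection}. By the second equation, the symplectic form $f^*\Omega$ is cohomologous to $\Omega$. By the first, the integer $k=c_1(\Omega)(\Sigma)$ is odd, since $c_1(\Omega)$ reduces to $w_2(Y)$. Therefore
\[ c_1(f^*\Omega)=f^*c_1(\Omega)=c_1(\Omega)+2k\,PD(\Sigma)\neq c_1(\Omega), \]
contrary to Theorem \ref{Taubes}.
\end{proof}

\begin{rem}\label{bplus}
If $b_2^+(X)=1$, then the orthogonal complement of $[\omega]$ is negative definite and the proposition is obvious. So Theorem \ref{Taubes} is needed only for $b_2^+\geq2$. This also shows that the statement of Proposition \ref{zeroarea} is not new, since for $b_2^+\geq2$ it follows from the vanishing theorem of \cite{FS} and from \cite{Tau1}. The point of the proof above is to do without that theorem.
\end{rem}

\section{The topology of the base}\label{Base}
As in the earlier proofs, we need the following consequence of geometrisation (\cite{Per}, \cite{Hem}; see also \cite{AFW}).

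\begin{thm}[Perelman, Hempel]\label{covers}
The fundamental group of a closed 3-manifold other than $S^3$ is nontrivial and residually finite. In particular such a manifold has a connected cover of finite degree at least two.
\end{thm}

Covers of the two summands of a connected sum can be glued together in a well-known way.

\begin{lem}\label{twolifts}
Let $M=M_1\#M_2$ be a connected sum along a sphere $S$, where neither summand is $S^3$. Then in some finite cover $\tilde M$ of $M$ there are two disjoint lifts $S'$ and $S''$ of $S$, both oriented by the projection to $S$, with $[S']\neq[S'']$ in $H_2(\tilde M)$.
\end{lem}
\begin{proof}
By Theorem \ref{covers}, $M_i$ has a connected cover of finite degree $d_i\geq2$. Removing the lifts of the ball used to form the sum leaves a connected manifold $N_i$ whose boundary consists of $d_i$ copies of $S$. Take copies $P_1,\dots,P_{d_2}$ of $N_1$ and $Q_1,\dots,Q_{d_1}$ of $N_2$. Glue the $k$-th boundary sphere of $P_j$ to the $j$-th boundary sphere of $Q_k$ by the identity of $S$, and call the resulting sphere $S_{jk}$. This gives a connected cover $\tilde M$ of degree $d_1d_2$.

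There is a loop that runs through $P_1,Q_1,P_2,Q_2$ and back to $P_1$, crossing each of $S_{11},S_{21},S_{22},S_{12}$ exactly once. It crosses $S_{11}$ from the $M_1$-side to the $M_2$-side and $S_{12}$ in the opposite direction. Its intersection numbers with $S'=S_{11}$ and $S''=S_{12}$ are thus $\pm1$ and $\mp1$.
\end{proof}

\begin{thm}\label{asphericity}
Suppose that the total space of a circle bundle $S^1\to E\to M$ over a closed, oriented 3-manifold is symplectic. Then either $M$ is irreducible and aspherical, or $M$ is diffeomorphic to $S^2\times S^1$ and the bundle is trivial.
\end{thm}
\begin{proof}
Let $\omega$ be a symplectic form on $E$. As $E$ and $M$ are oriented, so is the bundle, and it is therefore classified by its integral Euler class.

Suppose that $M$ is a nontrivial connected sum along a sphere $S$. Since $S$ bounds, the Euler class vanishes on it and there is a section $\sigma\colon S\to E$. Take $\tilde M$, $S'$ and $S''$ as in Lemma \ref{twolifts}. The pullback bundle $\tilde E\to\tilde M$ is a finite cover of $E$, and we give it the pullback of $\omega$. The section $\sigma$ pulls back to sections over $S'$ and $S''$, whose images are disjoint embedded spheres in $\tilde E$. Both have square zero, because they can be pushed off themselves along the fibers. They have the same area, because both project to $\sigma(S)$ by orientation preserving diffeomorphisms. Reversing the orientation of the second and tubing it to the first, we obtain an embedded sphere of square zero and area zero. Its homology class projects to $[S']-[S'']\neq0$, which contradicts Proposition \ref{zeroarea}. So $M$ is not a nontrivial connected sum, and hence it is $S^2\times S^1$ or irreducible (\cite{Mil}, Lemma 1).

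What remains is standard. If $N$ is a rational homology 3-sphere, then $H^2(N\times S^1)=0$, so $N\times S^1$ is not symplectic and cannot cover $E$. A nontrivial bundle over $S^2\times S^1$ is pulled back from $S^2$, so its total space is such a product, with $N$ a lens space or $S^3$. This settles the case $M=S^2\times S^1$. If $\pi_1(M)$ were finite, then the bundle would become trivial over the universal cover $N$ of $M$, a homotopy sphere, and again $N\times S^1$ would cover $E$. Thus $\pi_1(M)$ is infinite. If $M$ is irreducible, then $\pi_2(M)=0$ by the sphere theorem. Its universal cover is then a noncompact 2-connected 3-manifold, so it has no integral homology in positive degrees, and by the Hurewicz theorem $M$ is aspherical.
\end{proof}

\end{document}
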